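\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}
\newtheorem{theo}[prop]{Theorem}
\newtheorem{coro}[prop]{Corollary}
\newtheorem{lemm}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}
\newtheorem{exam}[prop]{Example}

\newcommand{\bA}{\mathbb A}
\newcommand{\bC}{\mathbb C}
\newcommand{\bP}{\mathbb P}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bR}{\mathbb R}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\cC}{\mathcal C}
\newcommand{\cO}{\mathcal O}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\oY}{\overline{Y}}
\newcommand{\ra}{\rightarrow}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Frac}{\operatorname{Frac}}
\newcommand{\Diff}{\operatorname{Diff}}

\title[$R$-equivalence over Laurent series fields]{Finiteness of
$R$-equivalence for rational surfaces over real and $p$-adic Laurent series}
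\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a smooth projective geometrically rational surface over
$k((t))$, with $k$ a local field of characteristic zero, has finitely many
$R$-equivalence classes. No assumption is made on the reduction. The proof
lifts equivariant rational curves from open pieces of degenerations, which
are found by running the minimal model program. For $k\neq\bC$ the
corresponding statement fails in dimension three.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Two rational points of a projective variety are {\em $R$-equivalent} if they
can be joined by a chain of images of $\bP^1$, with all maps and all points
of attachment defined over the ground field. Since the work of Manin on cubic
surfaces \cite{Ma}, a basic problem has been to decide over which fields a
geometrically rational surface has finitely many $R$-equivalence classes.
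See \cite[\S 10]{CT} for a survey of such questions.

Over local fields, Koll\'ar proved finiteness for all smooth projective
separably rationally connected varieties \cite{Ko99}. He later showed that
this breaks down once a Laurent variable is adjoined: there are smooth
unirational quartic hypersurfaces of large dimension over $\bR((t))$ with
infinitely many classes \cite{Ko04}. The case of surfaces over such fields
has, to our knowledge, remained open.

\begin{theo}\label{theo:main}
Let $k$ be $\bR$, $\bC$ or a finite extension of $\bQ_p$, and let $X$ be a
smooth projective geometrically rational surface over $K=k((t))$. Then
$X(K)/R$ is finite.
\end{theo}

The fields $K$ in the theorem are the completions, at closed points, of
function fields of curves over local fields of characteristic zero. They are
not locally compact, so finiteness does not follow from the openness of the
classes. Previously known cases include:
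\begin{itemize}
\item surfaces with good reduction, by \cite{Ko99} and the specialization
theorem of \cite{Ko04};
\item conic bundles with at most four singular fibers, whose classes are
parametrized by universal torsors \cite{CTSk};
\item for $k=\bC$, quartic del Pezzo surfaces and certain cubic surfaces,
where there is a single class \cite{Ti}.
\end{itemize}
Theorem~\ref{theo:main} covers all conic bundles and del Pezzo surfaces of
all degrees, including those of degree one, which are not known to be
unirational over $K$. The restriction on the dimension is sharp: for every
$k\neq \bC$, Example~\ref{exam:three} gives a geometrically rational
threefold with uncountably many classes.

The difficulty is that points of $X(K)$ may specialize to a curve of positive
genus, or to a ruled surface over such a curve. We show that $X(K)$ is
nevertheless covered by finitely many smooth, possibly non-proper models over
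the rings $k[[t^{1/e}]]$, each with geometrically rational special fiber
(Theorem~\ref{theo:cover}). Rational points specialize to fixed points of
$\mu_e$, and we join these by equivariant rational curves
(Section~\ref{sect:comb}). The curves may leave the special fiber. We arrange
that they do so only at points near which $X$ becomes rational, and this
allows us to lift them to $X$ (Section~\ref{sect:lift}). Only
Section~\ref{sect:comb} and its consequences require $k$ to be local.

Several of the techniques have precedents. Combs with a constant handle and
conjugate teeth are due to Koll\'ar \cite{Ko99}, and equivariant combs appear
in the work of Tian and Zong \cite{TZ}. The successive approximation in
Section~\ref{sect:lift} is a variant of the patching method of Harbater,
Hartmann and Krashen \cite{HH,HHK}. Hogadi and Xu \cite{HX} used the minimal
model program to find rationally connected subvarieties of degenerations.

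\section{Charts and links}
\label{sect:chart}

Let $k$ be any field of characteristic zero, $K=k((t))$, and $X$ a smooth
projective geometrically rational surface over $K$. Geometrically rational
varieties are understood to be geometrically integral.

For $e\ge1$ put $K_e=k((s))$, where $s^e=t$. The $k$-group scheme $\mu=\mu_e$
acts on $s$, and on the coordinate $\tau$ of $\bP^1$, through its standard
character. We write $u=\tau^e$. By averaging, an affine action of $\mu$ on a
torsor under a $k$-vector space has a fixed point. Hence an equivariant
infinitesimal lifting problem with a solution has an equivariant solution.
In particular, a smooth equivariant morphism induces a smooth morphism of
fixed loci.

\begin{defi}
A {\em chart of level $e$} is a smooth quasi-projective $k[[s]]$-scheme $\cY$
with a compatible action of $\mu$, together with an equivariant
identification of its generic fiber with $X_{K_e}$. The chart is
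{\em rational} if its special fiber $Y$ is geometrically rational. A point
$P\in X(K)$ {\em lies in the chart} if it extends to a $k[[s]]$-point
of $\cY$.
\end{defi}

Such a point has a reduction $\overline P\in Y^{\mu}(k)$. By Hensel's lemma
and averaging, every point of $Y^\mu(k)$ arises in this way. Base change
replaces the level by any multiple, without changing $Y$ or the set of points
in the chart.

Over $\overline K$, the surface $X$ is an iterated blow-up of $\bP^2$ or of a
Hirzebruch surface. It is therefore covered by finitely many open sets
isomorphic to open subsets of $\bA^2$. Every finite extension of $K$ embeds
in some $k'((t^{1/e}))$ with $k'/k$ finite. So, given a chart, we may raise
its level and fix a finite extension $k'/k$ such that
\begin{equation}\label{eq:split}
\mu_e(\overline k)\subset k'
\quad\text{and such a covering is defined over } k'((s)).
\end{equation}

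\begin{defi}
An element $u_0\in\overline k^{\,*}$ is {\em split} if $k'$ embeds in
$k(u_0)$ over $k$ and $u_0$ is an $e$-th power in $k(u_0)$. Let
$\Xi\subset\bP^1(\overline k)$ consist of $0$, $\infty$, and all $\tau$ such
that $\tau^e$ is not split.

A {\em link} in $Y$ is an equivariant rational map
$c:\bP^1\dashrightarrow Y$, defined over $k$ and regular at every point of
$\Xi$. {\em Linkage} is the equivalence relation on $Y^\mu(k)$ generated by
$c(0)\sim c(\infty)$.
\end{defi}

Split points exist. Indeed, for any finite extension $k''/k'$, a general
$\beta\in k''$ satisfies $k(\beta^e)=k''$, and then $\beta^e$ is split.

\section{Equivariant combs}
\label{sect:comb}

In this section $k$ is a local field of characteristic zero. The split points
then form an open subset of $\overline k$. This is clear for $\bR$ and $\bC$.
In the $p$-adic case, if $u_1$ is close to $u_0$ then $k(u_0)\subset k(u_1)$
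by Krasner's lemma, and $u_1/u_0$ is an $e$-th power in $k(u_1)$.

\begin{lemm}\label{lemm:comb}
Let $\oY$ be a smooth projective geometrically rational surface over $k$ with
a $\mu$-action. Let $y\in \oY^\mu(k)$, let $v\in T_y\oY$ be a nonzero
invariant vector, and let $U$ be an affine neighborhood of $y$. There exist
\begin{itemize}
\item a function $h\in k(u)$ whose zeros and poles are split, with $h(0)=1$
and $|h(\infty)|>1$;
\item equivariant $k$-morphisms $c_{\theta,a}:\bP^1\ra\oY$, for $(\theta,a)$
near $(0,y)$ in $k\times\oY^\mu(k)$,
\end{itemize}
such that $c_{\theta,a}(0)=a$, $c_{\theta,a}(\Xi)\subset U$, and
$c_{\theta,a}(\infty)$ is analytic in $(\theta,a)$. Moreover, for each
$\varphi\in k[U]$,
\begin{equation}\label{eq:expand}
\varphi(c_{\theta,a}(\tau))=\varphi(a)+
\theta\bigl((h(\tau^e)-1)\,d\varphi(v)+o(1)\bigr)
\end{equation}
as $(\theta,a)\ra(0,y)$, uniformly for $\tau\in\Xi$.
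\end{lemm}

\begin{proof}
Over $\overline k$ there is a very free curve through any point of $\oY$ with
any prescribed tangent direction \cite[\S4]{HT}. Choose a very free map
$g:\bP^1\ra\oY$ with $g(0)=y$ and $g'(0)=v$, defined over a finite extension
$k''$ of $k'$. Choose $\beta\in k''^*$ with $k(\beta^e)=k''$, and a small
$\epsilon\in k^*$. Put
$$q(u)=N_{k''/k}(1-u/\beta^e),\qquad h(u)=q(u/\epsilon^e)/q(u).$$
Then $h$ has the stated properties. The poles of $h(\tau^e)$ are simple and
form a subscheme $N\simeq\mu\times\Spec k''$. Let $\rho$ be the residue at
$\tau=\beta$.

Let $\cC\ra\bA^1_\theta$ be the blow-up of $\bP^1\times\bA^1_\theta$ along
$N\times\{0\}$. Its central fiber $\cC_0$ is a comb. On the tooth over
$\beta$, the coordinate $\eta=\theta/(\tau-\beta)$ vanishes at the node. Map
the handle to $y$, map this tooth by $\eta\mapsto g(\rho\eta)$, and define
the map on the other teeth using $\mu$ and Galois conjugation. This gives an
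equivariant $k$-morphism $m:\cC_0\ra\oY$.

The bundle $m^*T_{\oY}(-[0])$, where $[0]$ is the point $\tau=0$, restricts
to $\cO(-1)^2$ on the handle and is ample on the teeth. So its $H^1$
vanishes. Hence the relative scheme of morphisms from the fibers of $\cC$ to
$\oY$ is smooth at $m$ over $\bA^1\times\oY$, where the second coordinate $a$
is the value at $\tau=0$. Pass to fixed loci and take a slice. We obtain an
affine scheme $M\ni m$ of equivariant morphisms, \'etale over
$\bA^1\times\oY^\mu$. The inverse function theorem defines $c_{\theta,a}$.
For $\theta=0$ we use the restriction to the handle. After shrinking $M$,
this restriction has degree zero and so is constant, and $a\in U$ on $M$.

Put $V=\bP^1\setminus N$. We have a morphism $c:M\times V\ra\oY$, and
$c^{-1}(\oY\setminus U)$ is disjoint from $\{m\}\times V$. Choose
$G\in k[M\times V]$ equal to $0$ on the first set and to $1$ on the second.
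Then
$$\varphi\circ c-\varphi(a)=\theta F,\qquad F\in k[M\times V][1/G].$$
We compute $F(m,\tau)$ by restricting to the curve $a=y$ in $M$. Near the
node over $\beta$, the total space has coordinates $\tau-\beta$ and $\eta$,
and the handle is $\eta=0$. Thus $\varphi\circ c-\varphi(y)=\eta F_1$, where
$F_1$ is regular and takes the value $\rho\,d\varphi(v)$ at the node. So
$F(m,\tau)$ has the same principal part at $\beta$ as
$h(\tau^e)\,d\varphi(v)$. The same holds at the other nodes, because $v$ is
invariant and $k$-rational. Since $F(m,0)=0$, we get
$$F(m,\tau)=(h(\tau^e)-1)\,d\varphi(v).$$

Finally, $\Xi$ avoids a neighborhood of $N$, so every element of $k[V]$ is
bounded on $\Xi$. As the point of $M$ tends to $m$, it follows that $G\ra1$
and $F\ra F(m,\cdot)$ uniformly on $\Xi$.
\end{proof}

\begin{prop}\label{prop:finite}
Let $Y$ be a smooth quasi-projective geometrically rational surface over $k$
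with a $\mu$-action. Then $Y^\mu(k)$ has finitely many linkage classes.
\end{prop}

\begin{proof}
Choose a smooth projective equivariant compactification $\oY$ whose boundary
$D$ has normal crossings.

We first show that linkage classes are open. Let $y\in Y^\mu(k)$ and let
$v_1,\ldots,v_d$ be a basis of $T_yY^\mu$. Apply Lemma~\ref{lemm:comb} to
each $v_i$, with $U\subset Y$. Starting at $y$ and following the resulting
links in turn gives an analytic map from a neighborhood of $0\in k^d$ to
$Y^\mu(k)$. By \eqref{eq:expand}, its partial derivatives at $0$ are the
vectors $(h_i(\infty)-1)v_i$. So its image contains a neighborhood of $y$.
If $k$ is archimedean we are done, since $Y^\mu(k)$ has finitely many
connected components.

Now let $k$ be $p$-adic. Since $\oY^\mu(k)$ is compact, it suffices to show
that each $y\in D(k)$ in the closure of $Y^\mu(k)$ has a neighborhood meeting
finitely many classes. After blowing up the nodes of $D$ once, neither $\mu$
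nor the Galois group interchanges the two branches at a node. So there are
semi-invariant local parameters $z_1,z_2$ at $y$ such that
$D=\{z_1\cdots z_r=0\}$ on an affine neighborhood $U$, with $r\le2$. The
parameters $z_1,\ldots,z_r$ are invariant, because they are nonzero at nearby
fixed points. The invariant parameters are coordinates on $\oY^\mu$. Let
$\Omega\subset\oY^\mu(k)$ be the closed polydisc about $y$ of small radius
$\delta$ in these coordinates.

Apply Lemma~\ref{lemm:comb} to $v=\partial/\partial z_i$ for each $i\le r$,
and put $\lambda=\max_i|h_i(\infty)|$. Let $a\in\Omega\cap Y$, and choose
$i\le r$ with $|z_i(a)|$ minimal. Suppose that $|z_i(a)|<\delta/\lambda$.
Take the curve $c=c_{\theta,a}$ for this $i$, with $\theta=z_i(a)$. For
$\tau\in\Xi$ we have
$$z_i(c(\tau))=\theta\,(h_i(\tau^e)+o(1)),\qquad
z_j(c(\tau))=z_j(a)+\theta\, o(1)\quad(j\ne i),$$
where the error terms tend to zero with $\delta$. The zeros of $h_i$ are
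split, so $|h_i(\tau^e)|$ is bounded away from zero on $\Xi$. Hence for
$\delta$ small, $c(\Xi)$ misses $D$, and $c$ is a link in $Y$. Its endpoint
$c(\infty)$ lies in $\Omega$. In passing from $a$ to this endpoint, $|z_i|$
is multiplied by $|h_i(\infty)|>1$, and $|z_j|$ is unchanged for the other
$j\le r$.

After finitely many such steps we reach the set
$$\{a\in\Omega: |z_j(a)|\ge\delta/\lambda \text{ for all } j\le r\}.$$
It is a compact subset of $Y^\mu(k)$, so it meets finitely many classes.
\end{proof}

\section{Lifting links}
\label{sect:lift}

We return to an arbitrary field $k$ of characteristic zero.

\begin{prop}\label{prop:lift}
Let $\cY$ be a chart, with $e$ and $k'$ as in \eqref{eq:split}. Let
$P,Q\in X(K)$ lie in $\cY$, and let $c$ be a link with $c(0)=\overline P$ and
$c(\infty)=\overline Q$. Then there is a $K$-morphism $\bP^1\ra X$ sending
two rational points to $P$ and $Q$.
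\end{prop}

\begin{proof}
Choose a nonempty finite set $\Sigma$ of split closed points of the $u$-line
such that $c$ is regular outside the preimage $\Sigma'$ of $\Sigma$. Put
$$V=\bP^1\setminus\Sigma',\qquad A'=k[V][[s]],\qquad A=(A')^\mu.$$
Let $I\subset A$ be the ideal of elements vanishing at $\tau=0$ and at
$\tau=\infty$. The function $\sigma=s/\tau$ is invariant, and
$K_e(\tau)^\mu=K(\sigma)$.

\medskip\noindent{\em Step 1: a formal lift.}
Since $V$ is affine and $\cY$ is smooth, $c$ lifts equivariantly modulo each
power of $s$, compatibly and with values $P$ and $Q$ at $\tau=0$ and
$\infty$. As $\cY$ is quasi-projective, these lifts define a morphism
$\Spec A'\ra\cY$. Inverting $s$ and descending gives
$f_0:\Spec A[1/t]\ra X$.

By Jouanolou's device \cite{Jo}, there is an affine variety $J$ which is a
torsor under a vector bundle on $X$. Lift $f_0$ to $J$, and view it as a
homomorphism $f_0:K[J]\ra A[1/t]$. Scale generators of $K[J]$ so that $f_0$
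maps them into $A$. Choose vector fields $\partial_1,\ldots,\partial_n$
spanning $T_J$, scaled so that they preserve the $k[[t]]$-algebra generated
by these elements. For $\xi\in tA^n$, the formula
$$f_\xi(\varphi)=\sum_{l\ge0}\frac1{l!}\sum_{i_1,\ldots,i_l}
\xi_{i_1}\cdots\xi_{i_l}\,f_0(\partial_{i_1}\cdots\partial_{i_l}\varphi)$$
converges and defines a homomorphism $K[J]\ra A[1/t]$. We also write $f_\xi$
for the resulting point of $X(A[1/t])$. If all the entries of $\xi$ lie in
$I$, its values at $\tau=0$ and $\infty$ are still $P$ and $Q$.

\medskip\noindent{\em Step 2: coordinates at the punctures.}
For $p\in\Sigma$ with residue field $\kappa$, choose $\tau_p\in\kappa$ with
$\tau_p^e=u(p)$. Put $w=\tau-\tau_p$ and
$$C_p=\kappa[[w,s]]\ \subset\ B_p=\kappa((w))[[s]].$$
Expansion at $\tau_p$ embeds $A$ in $B_p$. We have
\begin{equation}\label{eq:ML}
\bigoplus_{p}B_p=I+\bigoplus_p w^{-1}C_p.
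\end{equation}
To see this, apply the vanishing of
$H^1(\bP^1,\cO(\Sigma'-[0]-[\infty]))$ to the coefficient of each power of
$s$. This gives the analogous identity for $A'$ and all the points of
$\Sigma'$. The chosen roots identify $\Sigma'$ with $\mu\times\Sigma$, and
taking invariants gives \eqref{eq:ML}.

The field $\Frac C_p$ contains $\kappa((s))$, and hence $k'((s))$. By
\eqref{eq:split}, the point $f_0\in X(\Frac B_p)$ lies in an open subset of
$X_{\kappa((s))}$ admitting an open immersion $z_p$ into $\bA^2$. Pull $z_p$
back to a principal open subset of $J_{\kappa((s))}$ containing $f_0$.
Multiply the $\partial_i$ by a large power of $t$. Then the value at $f_\xi$
of the function defining this principal open subset is its value at $f_0$
times a unit of $B_p[[\xi]]$. In particular $f_\xi$ stays in the domain of
$z_p$, and after scaling $z_p$ we have
$$\Phi_p(\xi):=z_p(f_\xi)\in B_p[[\xi_1,\ldots,\xi_n]]^2.$$
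Let $L_p$ be the linear part of $\Phi_p$. It has rank two, since $J\ra X$ is
smooth. So there are an integer $b\ge0$ and matrices $L_p^+$ over $B_p$ with
$L_pL_p^+=t^b\,\mathrm{Id}$.

Modulo a fixed power of $t$, an element of $B_p$ has a pole of finite order
in $w$. Hence for $\nu$ large, the $t$-adically closed submodules
$R_p=(w^{-\nu}C_p)^2\subset B_p^2$ satisfy
\begin{equation}\label{eq:trunc}
\Phi_p(0)\in R_p+t^{2b+1}B_p^2,\qquad
L_p\bigl((w^{-1}C_p)^{\oplus n}\bigr)\subset R_p+t^{b+1}B_p^2 .
\end{equation}
Here the exponent $2$ denotes pairs.

\medskip\noindent{\em Step 3: bounding the poles.}
We construct $\xi\in t^{b+1}I^{\oplus n}$ with $\Phi_p(\xi)\in R_p$ for all
$p$. Suppose that $j\ge 2b+1$, $\xi\in t^{b+1}I^{\oplus n}$, and
$$\Phi_p(\xi)\in R_p+t^j\gamma_p\quad\text{for some }\gamma_p\in B_p^2.$$
This holds for $\xi=0$ and $j=2b+1$. By \eqref{eq:ML}, we can write
$-L_p^+\gamma_p=\xi'+\xi''_p$, with $\xi'\in I^{\oplus n}$ independent of $p$
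and $\xi''_p\in(w^{-1}C_p)^{\oplus n}$. Modulo $t^{j+1}$,
\begin{align*}
\Phi_p(\xi+t^{j-b}\xi')&\equiv\Phi_p(\xi)+t^{j-b}L_p\xi'\\
&=\Phi_p(\xi)-t^j\gamma_p-t^{j-b}L_p\xi_p''.
\end{align*}
By \eqref{eq:trunc}, this lies in $R_p+t^{j+1}B_p^2$. Iterating and passing
to the limit gives the required $\xi$. Since $z_p$ is an open immersion
defined over $\Frac C_p$, the point $f_\xi$ lies in $X(\Frac C_p)$ for
every $p$.

\medskip\noindent{\em Step 4: algebraization.}
We claim that an element $\varphi\in\Frac A$ which lies in every $\Frac C_p$
belongs to $K(\sigma)$. By invariance, the analogous condition on $\varphi$
holds at every point of $\Sigma'$. Choose $x\in k[V]$ with a pole at each of
these points. If $\alpha\in A'$ is not divisible by $s$, then $A'/\alpha$ is
finite over $k[[s]]$, so $\alpha$ divides a monic polynomial in $x$ over
$k[[s]]$. Similarly, an element of $C_p$ not divisible by $s$ divides a monic
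polynomial in $1/x$. So we may multiply $\varphi$ by a nonzero element of
$k[[s]][x]$ to obtain a series in $k[V][[s]]$ whose coefficients have poles
of bounded order along $\Sigma'$. These coefficients span a
finite-dimensional $k$-vector space. Hence $\varphi\in K_e(\tau)$, and
invariance proves the claim.

Apply the claim to affine coordinates of $f_\xi\in X(\Frac A)$. We see that
$f_\xi$ comes from $X(K(\sigma))$, that is, from a morphism
$g:\bP^1_K\ra X$. The composite of $g$ with the morphism
$\Spec A'[1/s]\ra\bP^1_K$ given by $\sigma$ agrees with $f_\xi$ generically,
hence everywhere. Evaluating at $\tau=0$ and $\infty$ gives $g(\infty)=P$ and
$g(0)=Q$.
\end{proof}

\begin{coro}\label{coro:chart}
If $k$ is local, the points lying in a given rational chart meet only
finitely many $R$-equivalence classes.
\end{coro}

\begin{proof}
Raise the level so that \eqref{eq:split} holds. Every point of $Y^\mu(k)$ is
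a reduction, and constant maps to such points are links. By
Proposition~\ref{prop:lift}, the $R$-equivalence class of $P$ therefore
depends only on the linkage class of $\overline P$. Now apply
Proposition~\ref{prop:finite}.
\end{proof}

\section{Degenerations of rational surfaces}
\label{sect:mmp}

\begin{theo}\label{theo:cover}
Let $k$ be a field of characteristic zero, and let $X$ be a smooth projective
geometrically rational surface which is minimal over $K=k((t))$. Then $X(K)$
is covered by finitely many rational charts.
\end{theo}

Fix a regular projective model $\cX$ over $k[[t]]$ whose reduced special
fiber $\Delta$ has simple normal crossings. We use the following form of the
minimal model program \cite{LM}; see also \cite{BMP}. Suppose that a
$\bQ$-factorial klt pair is projective over $k[[t]]$ and that its log
canonical class is not relatively pseudoeffective. Then a finite sequence of
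divisorial contractions and flips leads to a Mori fiber space.

Apply this to the boundary $\Delta-\epsilon\operatorname{div}(t)$, which is
$\bQ$-linearly equivalent to $\Delta$. We obtain a $(K_{\cX}+\Delta)$-program
$$\cX=\cX_0\dashrightarrow\cX_1\dashrightarrow\cdots\dashrightarrow
\cX_r\ra\cX_{r+1},$$
whose last arrow is a Mori fiber space. For $i\le r$, the pair formed by
$\cX_i$ and its reduced special fiber is $\bQ$-factorial and dlt. The generic
fiber of $\cX_i$ is $X$, because $X$ is minimal. The base $\cX_{r+1}$ is
$\Spec k[[t]]$ or a normal model of a curve of genus zero. So every curve in
its geometric special fiber is rational.

We also use the following standard facts \cite{Ko13}: flipping curves are
geometrically unions of rational curves; the plt property is preserved by
finite crepant pull-back; and the reduced boundary of a plt pair is normal,
and is klt when equipped with the different. The vanishing theorems that they
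require hold over $k[[t]]$ by \cite{Mu}.

\begin{proof}[Proof of Theorem~\ref{theo:cover}]
Let $Z\subset\Delta$ be an irreducible closed subset in which reductions of
$K$-points are dense. By Noetherian induction, it suffices to find a dense
open $Z^\circ\subset Z$ and a rational chart containing all $K$-points which
reduce into $Z^\circ$. Note that $Z$ is geometrically irreducible. It meets
the smooth locus of $\cX\ra\Spec k[[t]]$, since $\cX$ is regular.

Suppose first that $Z$ is geometrically rational; this includes the case of a
point. Choose $Z^\circ$ smooth and contained in that smooth locus. Delete a
closed subset of the special fiber so that the model becomes smooth and
$Z^\circ$ becomes closed. The dilatation along $Z^\circ$ \cite[\S3.2]{BLR} is
a chart of level one containing the required points. Its special fiber is an
affine space bundle over $Z^\circ$, so the chart is rational.

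Now suppose that $Z$ is not geometrically rational. Follow its images
$Z_i\subset\cX_i$. As long as $Z_i$ is not geometrically rational, it is not
contained in a flipping locus, so the next map is defined at its generic
point. Hence there is a first $i\le r$ for which $Z_{i+1}$ is geometrically
rational. The map $\psi:\cX_i\ra\cX_{i+1}$ is a divisorial contraction or the
Mori fiber space.

In the first case let $S$ be the exceptional divisor, which contains $Z_i$.
In the second let $S$ be any component of the special fiber containing $Z_i$.
Write the reduced special fiber of $\cX_i$ as $S+E$, and put $T=\psi(S)$. The
surface $S$ is normal and contains $Z_i$, so it is geometrically irreducible.
It is a union of fibers of $\psi$; in the second case this holds because $S$
is numerically $\psi$-trivial. The divisor $-(K_S+\Diff_S E)$ is ample over
$T$. There are two possibilities:
\begin{enumerate}
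\item[(a)] $T$ is a point.
\item[(b)] $T$ is a curve. Then the general geometric fiber $F$ of $S\ra T$
is smooth and connected, so $F\simeq\bP^1$. All components of geometric
fibers are therefore rational. Thus $Z_i$ dominates $T$, and $T=Z_{i+1}$ is
geometrically rational.
\end{enumerate}

Let $e$ be the multiplicity of $S$ in $\operatorname{div}(t)$. Let
$\pi:\cX'\ra\cX_i$ be the normalization in the function field of $X_{K_e}$,
and let $S'$ be the reduced preimage of $S$. The group $\mu$ acts
transitively on the geometric fibers of $\pi$. Every $K$-point gives an
equivariant section of $\cX'$, whose reduction is a fixed point. So the image
of the fixed locus contains a dense subset of $Z_i$. This image is closed.
It follows that
\begin{equation}\label{eq:ram}
\text{each geometric point of $Z_i$ has exactly one preimage in $\cX'$.}
\end{equation}

We claim that $S'$ is geometrically rational. For small $\epsilon>0$, the
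pair $(\cX_i,S+(1-\epsilon)E)$ is plt, and its log canonical class is
$\psi$-antiample. Its crepant pull-back to $\cX'$ is a plt pair with
effective boundary, whose reduced part is $S'$. Hence $S'$ is normal and
carries a klt boundary $\Theta$ with $-(K_{S'}+\Theta)$ ample over $T$. The
geometric components of $S'$ are disjoint, and each maps onto
$S_{\overline k}$. By \eqref{eq:ram} there is only one.

In case (a), $S'_{\overline k}$ is a klt log del Pezzo surface, and so is
rational \cite{Zh}. In case (b), the general geometric fiber of $S'\ra T$ is
a disjoint union of copies of $\bP^1$, each mapping onto $F$. Since $F$ meets
$Z_i$, this fiber is connected by \eqref{eq:ram}. So $S'_{\overline k}$ is
ruled over a rational curve. This proves the claim.

In particular $S$ is geometrically rational, and $Z_i\subset S$ must be a
curve of positive geometric genus. We next show that $Z_i\not\subset E$.
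Otherwise $Z_i$ has coefficient one in $\Diff_SE$. In case (a), adjunction
then gives
$$2g(Z_i)-2\le(K_S+\Diff_SE)\cdot Z_i<0.$$
In case (b), the inequality $(K_S+\Diff_SE)\cdot F<0$ forces $Z_i\cdot F=1$,
so $Z_i$ is birational to $T$. Both conclusions are contradictions.

By the choice of $e$, the function $s$ vanishes to order one along $S'$. Away
from $\pi^{-1}(E)$, the scheme-theoretic special fiber of the normal scheme
$\cX'$ is therefore $S'$, which has finitely many singular points. Let $\cY$
be the complement in $\cX'$ of $\pi^{-1}(E)$ and of these points. It is a
rational chart of level $e$, and it contains the preimages of all but
finitely many points of $Z_i$. Take for $Z^\circ$ the open subset of $Z$ on
which $\cX\dashrightarrow\cX_i$ is defined and avoids these finitely many
points.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:main}]
The set $X(K)/R$ is a birational invariant of smooth projective varieties in
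characteristic zero \cite[Proposition 10]{CTS}. So we may assume that $X$ is
minimal, and apply Theorem~\ref{theo:cover} and Corollary~\ref{coro:chart}.
\end{proof}

The proof uses that a normal surface is smooth at the generic point of every
curve. In the next dimension, all rational points can specialize to a curve
of singularities. The following example, in the spirit of \cite{Ko04}, shows
that finiteness can then fail.

\begin{exam}\label{exam:three}
Let $k\neq\bC$ be a local field of characteristic zero, and let $a\in k^*$ be
a nonsquare. Let $\Gamma=\{F(z_0,z_1,z_2)=0\}$ be a smooth plane cubic over
$k$ with a rational point. Consider the conic bundle over $\bP^2_K$ given by
$$x^2-ay^2=t\,(F^2+tz_0^6)\,w^2.$$
Let $W$ be a resolution which is an isomorphism over the smooth locus. It is
a geometrically rational threefold. Each point of $\Gamma(k)$ with
$z_0\neq0$ lifts to $W(K)$, by taking $(x,y,w)=(tz_0^3,0,1)$. We show that
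the reduction in $\bP^2(k)$ is constant on $R$-equivalence classes. It
follows that $W(K)/R$ is uncountable.

A morphism $\bP^1_K\ra W$ gives a point $z\in\bP^2(K(\sigma))$ at which
$t(F^2+tz_0^6)$ has the form $x^2-ay^2$. For $r\in\bR$, let $v_r$ be the
Gauss valuation with $v_r(t)=1$ and $v_r(\sigma)=r$. Scale $z$ so that
$\min_i v_r(z_i)=0$. If $r$ is irrational, the residue field is $k$, so
nonzero elements $x^2-ay^2$ have valuation in $2\bZ+2r\bZ$. This group does
not contain $1+2v_r(F(z))$. Hence $v_r(F(z))\ge1/2$, and by continuity the
same holds for all $r$.

The reduction of $z$ at $v_r$ is thus a point of $\Gamma$ over $k$ or over a
rational function field. Since $\Gamma$ has genus one, it lies in
$\Gamma(k)$. It is then locally constant in $r$, hence constant. For $r\gg0$
and $r\ll0$ it equals the reduction of $z(0)$ and of $z(\infty)$
respectively, so these agree.
\end{exam}

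\end{document}
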